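# A short proof that the string of diamonds is tight for rumour spreading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angel, Mehrabian and Peres proved that if asynchronous push&pull informs an $n$-vertex graph in time $t$, then synchronous push&pull does so in $O(t+t^{2/3}n^{1/3}\log n)$ rounds, with only a polynomially small loss in probability. We give a short, self-contained proof. One application of the AM–GM inequality replaces their enumeration of paths, and one exponential moment compares the two protocols. The proof also removes the factor $\log n$. It follows that the largest possible ratio of the expected spread times is $\Theta((n/\log n)^{1/3})$.

## 1. Introduction

Let $G$ be a connected simple graph with $n\ge2$ vertices, in which initially only the vertex $s$ knows a rumour. When a vertex acts, it calls a uniformly random neighbour. An informed caller *pushes* the rumour to that neighbour. An uninformed caller *pulls* the rumour if the neighbour knows it.

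In the *synchronous* protocol, all vertices act simultaneously in rounds $1,2,\dots$, and a vertex informed in one round can pass the rumour on only in later rounds. In the *asynchronous* protocol, the vertices act at the times of independent Poisson processes of rate 1. Let $S$ and $A$ be the respective times at which all vertices are informed. Logarithms are natural.

### Previous results

Acan, Collevecchio, Mehrabian and Wormald [1] bounded $\mathbb ES/\mathbb EA$ by $n^{2/3}$, up to logarithmic factors. They also introduced the *string of diamonds*, a graph on which the ratio can be of order $(n/\log n)^{1/3}$. Giakkoupis, Nazari and Woelfel [3] improved the upper bound to $O(\sqrt n)$. The best previous bound is the following.

**Theorem A** (Angel, Mehrabian and Peres [2, Theorem 2.1]). *For every $K>0$ there is $C>0$ such that, for all $(G,s)$ and all $t\ge1$,*
$$
\mathbb P\big[S>C(t+t^{2/3}n^{1/3}\log n)\big]\le \mathbb P[A>t]+Cn^{-K}.
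$$

It gives $\mathbb ES/\mathbb EA=O(n^{1/3}\log^{2/3}n)$, which is a factor $\log n$ above the lower bound. I know of no other proof of Theorem A and no improvement of it.

### What is new

We give a simpler proof of a stronger statement.

**Theorem 1.** *For all $(G,s)$ and all $t\ge1$,*
$$
\mathbb P\big[S>12(t+t^{2/3}n^{1/3})\big]\le \mathbb P[A>t]+\exp(-t^{2/3}n^{1/3}). \tag{1}
$$
*Moreover,*
$$
(\log 2)\,\mathbb ES\le \mathbb EA+5(\mathbb EA)^{2/3}n^{1/3}+\log n. \tag{2}
$$

Since $18\log n\ge 18\log 2>12$, inequality (1) implies Theorem A with $C=\max\{18,\ \sup_n n^Ke^{-n^{1/3}}\}$. Inequality (2) closes the logarithmic gap for the ratio (Section 5).

The proof in [2] has three components, and we replace each of them.

1. It counts weighted paths by cutting them at the local maxima of their degree sequences, classifying the segments by type, and counting unordered collections of segments. We bound one quadratic form (Section 2).
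2. It couples the protocols through two clocks per directed edge, switched on and off as the rumour spreads, with time running separately at each vertex. We define two sets of edge lengths by explicit formulas (Section 3).
3. It restricts attention to short paths and then compares the delays edge by edge, using a Poisson tail estimate and a union bound. This step costs the factor $\log n$. We compute one expectation, summed over paths of all lengths (Section 4).

**Credit.** The first passage percolation viewpoint and the idea of summing over weighted simple paths come from [2]. Sharing push lists between two protocols is a standard device; see, for example, Sauerwald [4]. As I recall it, [3] combines this device with rounded exponential pull delays to prove the opposite comparison, which bounds $A$ in terms of $S$. The coupling below is a variant of that idea. The matrix estimate in Section 2 is in the spirit of the Schur test. The proof of Theorem 1 uses no result from these papers.

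**Notation.** Write $d_u$ for the degree of $u$. An *arc* $uv$ is an ordered pair of adjacent vertices. A *path* $\gamma$ is directed, repeats no vertex, and has $|\gamma|\ge1$ arcs. Put
$$
w(uv)=\frac1{d_u}+\frac1{d_v},\qquad w(\gamma)=\prod_{uv\in\gamma}w(uv).
$$

## 2. Counting paths

**Lemma 2.** *Let $\mu>0$ and $\ell\ge1$. For every vertex $z$, the sum of $w(\gamma)$ over all paths from $s$ to $z$ with $\ell$ arcs is at most $\mu^\ell e^{n/\mu^2}$.*

*Proof.* Let $h(v)=1+\mu^{-2}\sum_{u\sim v}1/d_u$. Since $\sum_v\sum_{u\sim v}1/d_u=n$, we have
$$
\prod_v h(v)\le e^{n/\mu^2}.
$$
For any real function $f$ on the vertices, the AM–GM inequality gives
$$
\Big|\sum_{\text{arcs }uv}w(uv)f(u)f(v)\Big|
=\Big|\sum_{\text{arcs }uv}\frac{2f(u)f(v)}{d_u}\Big|
\le\sum_{\text{arcs }uv}\frac{\mu f(u)^2+\mu^{-1}f(v)^2}{d_u}
=\mu\sum_v h(v)f(v)^2 .
$$
Let $M$ be the symmetric matrix with $M_{uv}=w(uv)/\sqrt{h(u)h(v)}$ on arcs and zeros elsewhere. Substituting $f=g/\sqrt h$ gives $|g^{\mathsf T}Mg|\le\mu\|g\|_2^2$. So $M$ has operator norm at most $\mu$.

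Each vertex lies in at most two arcs of a path $\gamma$, and $h\ge1$. Hence
$$
w(\gamma)\le\prod_v h(v)\prod_{uv\in\gamma}M_{uv}\le e^{n/\mu^2}\prod_{uv\in\gamma}M_{uv}.
$$
The last product is nonnegative, and its sum over all *walks* from $s$ to $z$ with $\ell$ arcs is $(M^\ell)_{sz}\le\mu^\ell$. ∎

## 3. Both protocols as distances

Attach the following random objects to each vertex $u$, all mutually independent:

- a *push list* $c_u(1),c_u(2),\dots$ of independent uniform neighbours of $u$;
- the points $\tau_u(1)<\tau_u(2)<\cdots$ of a Poisson process of rate 1;
- for each neighbour $v$, an exponential variable $Y_{uv}$ of rate $1/d_v$, representing the delay until $v$ pulls from $u$.

Let $N_{uv}$ be the first position of $v$ in the list of $u$, and let $X_{uv}=\tau_u(N_{uv})$. Give each arc two lengths,
$$
a(uv)=\min\{X_{uv},\,Y_{uv}\},\qquad b(uv)=\min\{N_{uv},\,\lceil Y_{uv}\rceil\}.
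$$
Extend $a$ and $b$ additively to paths. In terms of the resulting directed distances, set
$$
A^*=\max_v\operatorname{dist}_a(s,v),\qquad S^*=\max_v\operatorname{dist}_b(s,v).
$$
Both have finite mean, because every arc length does.

**Lemma 3.** *$A^*$ has the same law as $A$, and $S^*$ stochastically dominates $S$.*

*Proof.* By Poisson thinning, the $X_{uv}$ are independent exponentials with rates $1/d_u$. So the $a(uv)$ are independent exponentials with rates $w(uv)$. By memorylessness, the set $\{v:\operatorname{dist}_a(s,v)\le t\}$ is a Markov chain in $t$ which, in state $I$, adds $v\notin I$ at rate $\sum_{u\in I,\,u\sim v}w(uv)$. These are the rates of the asynchronous protocol, which proves the first claim.

For the second, let $r_u=\operatorname{dist}_b(s,u)$ and $I_r=\{u:r_u\le r\}$. A vertex $v\notin I_r$ belongs to $I_{r+1}$ exactly when some neighbour $u\in I_r$ satisfies
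$$
c_u(r+1-r_u)=v\quad\text{(a push)}\qquad\text{or}\qquad\lceil Y_{uv}\rceil=r+1-r_u\quad\text{(a pull)}.
$$
Reveal these list entries and the outcomes of these tests round by round. After $r$ rounds, the entries $c_u(r+1-r_u)$ are still unread, and all we know about each relevant $Y_{uv}$ is that it exceeds $r-r_u$. So in round $r+1$, conditionally on the past and independently of one another:

- each vertex of $I_r$ pushes to a uniform neighbour;
- each $v\notin I_r$ with $k$ neighbours in $I_r$ pulls the rumour with probability $1-e^{-k/d_v}$.

The synchronous protocol has the same description, with pull probability $k/d_v\ge1-e^{-k/d_v}$. Thus $(I_r)$ has the law of a synchronous protocol in which each successful pull is kept with probability $(1-e^{-k/d_v})/(k/d_v)$ and is otherwise cancelled. Run this protocol and the true one with the same calls. By induction on $r$, the true protocol has informed all of $I_r$ after $r$ rounds. ∎

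## 4. Proof of Theorem 1

Fix $\mu>0$ and put $\lambda=1+4\mu$. We show that
$$
\mathbb E\big[2^{S^*}e^{-\lambda A^*}\big]\le n\,e^{n/\mu^2}. \tag{3}
$$

**One arc.** We have $\mathbb P[N_{uv}=j]\le1/d_u$ and $\mathbb Ee^{-\lambda\tau_u(j)}=(1+\lambda)^{-j}$. The density of $Y_{uv}$ is at most $1/d_v$, and $2^{\lceil y\rceil}\le2e^y$ for $y\ge0$. Splitting according to which of $X_{uv}$ and $Y_{uv}$ is smaller,
$$
\begin{aligned}
\mathbb E\big[2^{b(uv)}e^{-\lambda a(uv)}\big]
&\le\mathbb E\big[2^{N_{uv}}e^{-\lambda X_{uv}}\big]+\mathbb E\big[2^{\lceil Y_{uv}\rceil}e^{-\lambda Y_{uv}}\big]\\
&\le\frac1{d_u}\sum_{j\ge1}\Big(\frac2{1+\lambda}\Big)^j+\frac2{d_v}\int_0^\infty e^{-(\lambda-1)y}\,dy
=\frac{2w(uv)}{\lambda-1}=\frac{w(uv)}{2\mu}.
\end{aligned}
$$

**All paths.** Choose $z$ with $\operatorname{dist}_b(s,z)=S^*$. An $a$-shortest path from $s$ to $z$ has $b$-length at least $S^*$ and $a$-length at most $A^*$. Therefore
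$$
2^{S^*}e^{-\lambda A^*}\le\sum_\gamma2^{b(\gamma)}e^{-\lambda a(\gamma)},
$$
where the sum is over all paths starting at $s$.

The pair $(a(uv),b(uv))$ depends only on the objects attached to $u$. The arcs of a fixed path have distinct initial vertices, so these pairs are independent along it. Taking expectations and applying Lemma 2 to each possible endpoint gives
$$
\mathbb E\big[2^{S^*}e^{-\lambda A^*}\big]\le\sum_\gamma\frac{w(\gamma)}{(2\mu)^{|\gamma|}}
\le n\sum_{\ell\ge1}2^{-\ell}e^{n/\mu^2}=n\,e^{n/\mu^2},
$$
which is (3).

**Choice of $\mu$.** Given $t>0$, put $L=t^{2/3}n^{1/3}$ and $\mu=(n/t)^{1/3}$, so that
$$
\lambda t+n/\mu^2=t+5L.
$$
By Lemma 3, Markov's inequality and (3), for every $x$,
$$
\mathbb P[S>x]-\mathbb P[A>t]\le\mathbb P[S^*>x,\ A^*\le t]\le n\,2^{-x}e^{t+5L}.
$$
If $t\ge1$, then $\log n\le2n^{1/3}\le2L$. Take $x=12(t+L)$. Since $2^{12}>e^8$, the right side is at most $e^{2L-8(t+L)+t+5L}\le e^{-L}$. This proves (1).

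Finally, Lemma 3 and Jensen's inequality applied to (3) give
$$
(\log2)\,\mathbb ES-\lambda\,\mathbb EA\le\log n+n/\mu^2 .
$$
The same choice of $\mu$, with $t=\mathbb EA$, proves (2). ∎

## 5. Sharpness

This section uses two published facts.

**(F1)** For every $(G,s)$, $\mathbb EA=\Omega(\log n)$. See [1, Theorem 1] and the remark on starting vertices that precedes it.

**(F2)** Let $m\ge1$, $k\ge2$ and $l\ge0$. Take vertices $v_0,\dots,v_m$, join each consecutive pair by $k$ internally disjoint paths of length two, and attach $l$ leaves to $v_m$. This string of diamonds has $n=m(k+1)+l+1$ vertices. With $s=v_0$, it satisfies $\mathbb ES=\Theta(m)$ and $\mathbb EA=\Theta(\log n+m/\sqrt k)$ [2, Lemma 2.4].

**Corollary 4.** *The maximum of $\mathbb ES/\mathbb EA$ over all connected $n$-vertex graphs and all starting vertices is $\Theta\big((n/\log n)^{1/3}\big)$.*

*Proof.* For the upper bound, divide (2) by $\mathbb EA$ and use (F1).

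For the lower bound, let $n$ be large and $\log n\le t\le n$. In (F2), take $k=\lceil(n/t)^{2/3}\rceil+1$ and $m=\lfloor(n-1)/(k+1)\rfloor$, and choose $l$ so that there are $n$ vertices. Then $\mathbb EA=\Theta(t)$ and $\mathbb ES=\Theta(t^{2/3}n^{1/3})$. Now take $t=\log n$. ∎

The same examples show that (2) is sharp up to a constant factor for every order of magnitude of $\mathbb EA$ between $\log n$ and $n$.

## References

Result numbers in [1] and [2] refer to the arXiv versions.

[1] H. Acan, A. Collevecchio, A. Mehrabian and N. Wormald, *On the push&pull protocol for rumor spreading*, SIAM J. Discrete Math. 31 (2017). arXiv:1411.0948.

[2] O. Angel, A. Mehrabian and Y. Peres, *The string of diamonds is nearly tight for rumour spreading*, Combin. Probab. Comput. 29 (2020). arXiv:1704.00874.

[3] G. Giakkoupis, Y. Nazari and P. Woelfel, *How asynchrony affects rumor spreading time*, Proc. ACM Symposium on Principles of Distributed Computing (PODC 2016), 185–194.

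[4] T. Sauerwald, *On mixing and edge expansion properties in randomized broadcasting*, Algorithmica 56 (2010).
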